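\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\Hv}{\mathbf H}
\newcommand{\Qv}{\mathbf Q}
\newcommand{\Fv}{\mathbf F}
\newcommand{\Ev}{\mathbf E}
\newcommand{\Uv}{\mathbf U}
\newcommand{\Iv}{\mathbf I}
\newcommand{\Wv}{\mathbf W}
\newcommand{\Zv}{\mathbf Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Po}{P_{\rm out}}
\newcommand{\dle}{\mathrel{\dot\le}}

\begin{document}
\title{Diversity of Linear Transceivers in Acyclic MIMO AF Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song and Ling obtained the diversity order of linear transceivers for one amplify-and-forward (AF) relay with no direct link. We extend their result to every acyclic network of fading MIMO hops, allowing distributed relays, direct links and overhearing. One explicit min-cut sequence gives the fixed-rate diversity of the minimum mean squared error (MMSE) transceiver: at every rate under separate encoding, and away from finitely many critical rates under joint encoding. We also determine the critical-rate diversity for all relay chains, which closes the gap in the two-hop theorem, and for all networks with at most three streams. The same sequence gives the diversity-multiplexing tradeoff when a minimizing cut has no backward link, or when the relay gains are capped. Two counterexamples show that this last condition and the full connectivity of each hop cannot be dropped.
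\end{abstract}

\section{Introduction}

Linear zero-forcing (ZF) and MMSE processing is an inexpensive way to carry several streams through a multiple-input multiple-output (MIMO) relay network. Its reliability is usually measured by the diversity-multiplexing tradeoff (DMT) \cite{ZT}. For MMSE receivers the diversity also varies from one fixed rate to another. This was observed for point-to-point links in \cite{HN} and analyzed in \cite{KCM,MN,DL}.

Song and Ling \cite{SL} studied the MMSE transceiver \cite{GL} of a two-hop channel with $N$ source, $N_R$ relay and $N_D$ destination antennas. Put
\begin{equation}\label{eq:two}
c_j=(N_R-j)^+(\min(N,N_D)-j)^+,\qquad u=N(1-2^{-2R/N}).
\end{equation}
In this notation, their Theorem 1 gives the DMT $c_{N-1}(1-2r/N)^+$. Their Theorem 5 gives the diversity-rate tradeoff (DRT) under joint encoding: the diversity at rate $R$ is $c_{\lfloor u\rfloor}$ if $u$ is not an integer, and lies in $[c_u,c_{u-1}]$ otherwise. They leave the DRT of separate encoding open. DMT bounds for one relay with a direct link appear in \cite{SLL}. For larger networks, the maximum diversity and the maximum multiplexing gain are known to be attainable with optimal decoding \cite{YB,SBK,OBK}, and path selection gives a single stream full diversity in a layered network \cite{VH}. These results do not cover several streams behind a linear receiver.

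The two-hop analysis rests on a closed-form relay matrix that diagonalizes both hops. Distributed relays cannot do this, and for an individual channel they can fall far below the cut-set bound. For example, take two single-antenna relays with first hop $\left[\begin{smallmatrix}1&0\\1&t\end{smallmatrix}\right]$ and second hop $t\Iv$, where $t$ is small. Every cut has a second singular value of order $t$. Yet the end-to-end second singular value is $O(t^2)$ for all gains that meet the power constraint.

In the first part of the paper, we show that such losses are too rare to change any exponent (Lemma \ref{lem:key}). The proof uses the matroid description of flows in deterministic networks \cite{ADT,TS,GIZ}, and node potentials of the kind found in valuated matroid intersection \cite{DW,Mu}. The main new step is to bound the probability of a potential by a product over its level cuts.

In the second part, we derive the DMT and the DRT of a general network (Theorems \ref{th:dmt} and \ref{th:drt}) and treat the critical rates (Theorem \ref{th:crit}). One consequence is that (\ref{eq:two}) is unchanged when the relay is split into $N_R$ single-antenna relays that do not share their signals.

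\textbf{Notations}: $\sigma_k(\cdot)$ is the $k$-th largest singular value, taken as zero beyond the rank, and $\|\cdot\|$ is the spectral norm. $\mathbf A[J,I]$ is the submatrix with rows $J$ and columns $I$. We write $x^+=\max(x,0)$, and $f\dle\rho^{-d}$ if $\limsup_{\rho\to\infty}\log f/\log\rho\le-d$. The constants $c,C>0$ may change from line to line, but depend neither on $\rho$ nor on the channel realization. The relation $\asymp$ is equality up to such constants.

\section{System Model}

The node set $\mathcal V$ consists of a source $S$, a destination $D$ and any number of relays. A \emph{port} is one antenna of a node, used to transmit or to receive in one phase. The ports are partitioned into \emph{hops}. In hop $\ell$, a quasi-static fading matrix $\Hv_\ell$ connects every transmit port to every receive port. A hop may have several transmitting nodes and several receiving nodes. With $\Hv=\bigoplus_\ell\Hv_\ell$, the network obeys
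\[
\mathbf y=\Hv\mathbf x+\mathbf n,\qquad \mathbf n\sim\mathcal{CN}(\mathbf 0,\Iv).
\]
It is \emph{acyclic}: the nodes can be ordered so that, in every hop, all transmitters precede all receivers. For instance, any topology in which half-duplex nodes transmit one after another, each heard by an arbitrary set of later nodes, has this form. One use of the network takes $T$ time slots.

The source has no receive ports and $N$ transmit ports, all in one hop. It has no channel knowledge and sends $\mathbf x_S\sim\mathcal{CN}(\mathbf 0,\rho\Iv)$. The destination has only receive ports. Relay $v$ sends $\mathbf x_v=\Qv_v\mathbf y_v$, where $\Qv=\bigoplus_v\Qv_v$ may depend on $\Hv$. We call $\Qv$ \emph{feasible} if $E\|\mathbf x_v\|^2\le N\rho$ at every relay.

The entries of all hops have a joint density between $C^{-1}\exp(-C\|\Hv\|^2)$ and $C\exp(-\|\Hv\|^2/C)$. This includes Rayleigh and Rician fading with any nonsingular correlation. The probability of any event then lies between constant multiples of its probabilities under two i.i.d.\ Rayleigh laws. Our exponents do not depend on the variance, so \emph{the proofs assume i.i.d.\ Rayleigh fading}.

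A \emph{cut} is a node set $\Omega$ with $S\in\Omega$ and $D\notin\Omega$. It is \emph{one-way} if no hop has a transmitter outside $\Omega$ and a receiver inside $\Omega$. Let hop $\ell$ have $m_\ell(\Omega)$ transmit ports in $\Omega$ and $n_\ell(\Omega)$ receive ports outside $\Omega$. Let $\Hv_\Omega$ be the block-diagonal submatrix of $\Hv$ on these ports. For $0\le j<N$, define the nonincreasing sequence
\begin{equation}\label{eq:c}
c_j=\min_{\text{cuts }\Omega}\ \min_{\phi_\ell\in\mathbb Z_{\ge0},\ \sum_\ell\phi_\ell\le j}\ \sum_\ell\big(m_\ell(\Omega)-\phi_\ell\big)^+\big(n_\ell(\Omega)-\phi_\ell\big)^+ .
\end{equation}
For the two-hop channel this reduces to (\ref{eq:two}).

\section{Linear Transceivers}

\subsection{MMSE and ZF Transceivers}

Partition $\Hv$ into source, relay ($R$) and destination ports. By acyclicity $\Hv_{RR}\Qv$ is nilpotent, and the end-to-end channel is
\[
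\Fv=\Hv_{DS}+\Hv_{DR}\Qv(\Iv-\Hv_{RR}\Qv)^{-1}\Hv_{RS}.
\]
Let $\mathbf K\succeq\Iv$ be the covariance of the total noise at $D$. Let $\gamma_1\ge\dots\ge\gamma_N$ be the eigenvalues of $\boldsymbol\Gamma=\rho\Fv^H\mathbf K^{-1}\Fv$. The MMSE equalizer has normalized error covariance $\Ev=(\Iv+\boldsymbol\Gamma)^{-1}$ and stream signal-to-noise ratios (SNRs) $\tau_i=1/E_{ii}-1$. The ZF equalizer has $\Ev=\boldsymbol\Gamma^{-1}$ and $\tau_i=1/E_{ii}$; it is in outage if $\boldsymbol\Gamma$ is singular.

In both cases, the \emph{transceiver} minimizes $\Tr\Ev$ over the compact set of feasible $\Qv$. The set of minimizers is unchanged when the source columns of $\Hv$ are multiplied by a unitary $\Uv$. We break ties lexicographically, so this operation sends $\Ev$ to $\Uv^H\Ev\Uv$. Any rule with this last property will do, including the closed form in \cite{SL}.

At rate $R$, joint encoding (JE) is in outage when $\sum_i\log_2(1+\tau_i)<TR$. Separate encoding (SE) is in outage when $\min_i\log_2(1+\tau_i)<TR/N$. The diversity is $d=-\lim_{\rho\to\infty}\log\Po/\log\rho$, and a bound on $d$ is understood to hold for every limit point. Put
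\[
\beta=2^{-TR/N},\qquad u=N(1-\beta).
\]
With $\beta_0=\beta$ for MMSE and $\beta_0=\beta/(1-\beta)$ for ZF, we have
\begin{equation}\label{eq:incl}
\{\min_iE_{ii}>\beta_0\}\subset\{\text{JE outage}\}\subset\{\text{SE outage}\}=\{\max_iE_{ii}>\beta_0\}.
\end{equation}
As in \cite{KCM,DL}, we average over a Haar-distributed $\Uv$:
\begin{equation}\label{eq:haar}
\Po=E[\pi(\Hv)],\qquad \pi(\Hv)=P_{\Uv}\big(\Uv^H\Ev\Uv\text{ gives an outage}\big).
\end{equation}

\subsection{A Bound for Every Relay Design}

\begin{Lemma}\label{lem:cut}
Let $\Omega$ be a cut, $0\le j<N$, and $\theta=|\mathcal V|N\rho\,\sigma_{j+1}^2(\Hv_\Omega)$.

(a) Every feasible $\Qv$ has $\gamma_{j+1}\le4\theta$ in each of these cases: $\theta\le1/4$; $\Omega$ is one-way; or $\|\Qv\|,\|\Hv\|\le G$ and $\sigma_{j+1}(\Hv_\Omega)$ is below a constant depending on $G$.

(b) If $\Omega$ attains $c_j$, then $P(\sigma_{j+1}^2(\Hv_\Omega)\le t,\ \|\Hv\|\le C)\ge c\,t^{c_j}$ for $0<t\le1$.
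\end{Lemma}
\begin{IEEEproof}
(a) By acyclicity, $\mathbf y_D$ is a linear function of $\mathbf z=\Hv_\Omega\mathbf x_\Omega+\mathbf n_{\Omega^c}$. If $\gamma_{j+1}>0$, there is a $(j+1)$-dimensional space of linear forms in $\mathbf y_D$, and hence in $\mathbf z$, whose nonzero members have SNR at least $\gamma_{j+1}$. It contains a form $\mathbf a^H\mathbf z$ with $\|\mathbf a\|=1$ and $\|\mathbf a^H\Hv_\Omega\|\le\sigma_{j+1}(\Hv_\Omega)$.

Then $\mathbf a^H\mathbf z=\mathbf a^H\mathbf n_{\Omega^c}+\zeta$ with $E|\zeta|^2\le\theta$, so the signal power is at most $\theta$. It remains to show that the noise power is at least $1/4$. For a one-way cut, $\zeta$ is independent of $\mathbf n_{\Omega^c}$. In the other two cases, the noise component of $\zeta$ has power at most $1/4$, and the triangle inequality applies. For the third case, note that the noise component of $\mathbf x_\Omega$ has power bounded in terms of $G$.

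(b) Take minimizing $\phi_\ell$ in (\ref{eq:c}). In each block with $\phi_\ell<\min(m_\ell,n_\ell)$, require the leading $\phi_\ell\times\phi_\ell$ submatrix to be within $1/2$ of $\Iv$. Require the entries of its Schur complement to have modulus at most $c\sqrt t$. Require all other entries of $\Hv$ to be bounded. Given the other entries, this confines $c_j$ independent entries to discs of area $\asymp t$ with bounded centers. It puts $\Hv_\Omega$ within $\sqrt t$ of a matrix of rank at most $j$.
\end{IEEEproof}

\subsection{A Relay Design from a Finite Codebook}

A \emph{selection} $L=(I,J)$ consists of a set $I$ of transmit ports and a set $J$ of receive ports, equally many in each hop. Write $\Hv_L=\Hv[J,I]$, with determinant $1$ if $L$ is empty. Define $\partial L\in\mathbb Z^{\mathcal V}$ by
\[
(\partial L)_v=\#\{\text{ports of }v\text{ in }J\}-\#\{\text{ports of }v\text{ in }I\}.
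\]
We call $L$ a \emph{$k$-linking} if $\partial L=k\chi$, where $\chi=\mathbf 1_{\{D\}}-\mathbf 1_{\{S\}}$. For $1\le k\le N$, put
\[
\Delta_k=\max_{k\text{-linkings }L}|\det\Hv_L|^2,\qquad \lambda_k=\Delta_k/\Delta_{k-1}.
\]
Here $\Delta_0=1$, an empty maximum is $0$, and $\lambda_k=0$ if $\Delta_k=0$.

\begin{Lemma}\label{lem:test}
If $\Delta_{k-1}=0$, then $\Delta_k=0$. There is a finite set $\mathcal Q$, depending only on the network, with the following property. For large $\rho$ and $\|\Hv\|\le\log\rho$, some feasible relay matrix in $\mathcal Q/\log\rho$ gives eigenvalues $\tilde\gamma_1\ge\dots\ge\tilde\gamma_N$ of $\boldsymbol\Gamma$ with
\[
(\log\rho)^{-C}\rho\lambda_k\le\tilde\gamma_k\le(\log\rho)^C\rho\lambda_k,\qquad 1\le k\le N.
\]
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:test}.
\end{IEEEproof}

The probability of $\|\Hv\|>\log\rho$ decays faster than every power of $\rho$, so we ignore this event. The next lemma is the main step of the paper.

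\begin{Lemma}\label{lem:key}
For $0\le j<N$ and $b>0$,
\begin{equation}\label{eq:key1}
P(\lambda_{j+1}\le\rho^{-b})\dle\rho^{-bc_j}.
\end{equation}
If also $j\ge1$ and $0<a\le b$, then
\begin{equation}\label{eq:key2}
P(\lambda_j\le\rho^{-a},\ \lambda_{j+1}\le\rho^{-b})\dle\rho^{-ac_{j-1}-(b-a)c_j}.
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:key}.
\end{IEEEproof}

\section{Diversity-Multiplexing Tradeoff Analysis}

In this section $R=r\log_2\rho$ with $r>0$.

\begin{Theorem}\label{th:dmt}
In every network, the MMSE and ZF transceivers with either encoding satisfy
\begin{equation}\label{eq:dmt}
d(r)\ge c_{N-1}\left(1-\frac{Tr}{N}\right)^+ .
\end{equation}
Equality holds if a one-way cut attains $c_{N-1}$. It holds in every network if the optimization is restricted to $\|\Qv\|\le G$ for a constant $G>0$.
\end{Theorem}
\begin{IEEEproof}
Put $s=Tr/N$, so that $\beta_0\asymp\rho^{-s}$.

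\textbf{(1) DMT Lower-bound}: Assume $s<1$. Comparison with the design of Lemma \ref{lem:test} gives $\Tr\Ev\le N/\tilde\gamma_N$. By (\ref{eq:incl}), an outage forces $\tilde\gamma_N\le N/\beta_0$, and so $\lambda_N\le\rho^{s-1+o(1)}$. Now apply (\ref{eq:key1}) with $j=N-1$ and $b\uparrow1-s$.

\textbf{(2) DMT Upper-bound}: Apply Lemma \ref{lem:cut} with $j=N-1$ and $t=\eta\rho^{-(1-s)^+}$, where $\eta$ is a small constant. Under either hypothesis, $\gamma_N\le C\eta\rho^s$ with probability at least $c\rho^{-(1-s)^+c_{N-1}}$. The largest eigenvalue of $\Ev$ then exceeds $2N\beta_0$. The corresponding eigenvector of $\Uv^H\Ev\Uv$ is uniform on the sphere. With a fixed positive probability, all its coordinates have squared modulus at least $1/(2N)$. Hence $\pi(\Hv)\ge c$ by (\ref{eq:incl}), and (\ref{eq:haar}) finishes the proof.
\end{IEEEproof}

\section{Diversity-Rate Tradeoff Analysis}

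We now fix $R>0$. No condition on the cuts or the gains is needed in this regime. For the MMSE transceiver, put
\[
\delta=\Tr\Ev-N\beta=u-\sum_{k=1}^N\frac{\gamma_k}{1+\gamma_k},\qquad \varsigma^2=\Tr\Big[\Big(\Ev-\frac{\Tr\Ev}{N}\Iv\Big)^2\Big].
\]

\begin{Lemma}\label{lem:diag}
For MMSE with JE, $\pi(\Hv)=0$ if $\delta\le0$. If $\delta>0$, then $\pi(\Hv)\ge c\,\delta^{(N-1)/2}$. If also $\varsigma>0$, then $\pi(\Hv)\le C(\delta/\varsigma^2)^{(N-1)/2}$.
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:diag}.
\end{IEEEproof}

\begin{Theorem}\label{th:drt}
In every network, the MMSE transceiver with joint encoding has
\[
d(R)=c_{\lfloor u\rfloor}\qquad\text{whenever }u=N(1-2^{-TR/N})\notin\mathbb Z.
\]
The MMSE transceiver with separate encoding, and the ZF transceiver with either encoding, have $d(R)=c_{N-1}$ at every $R>0$.
\end{Theorem}
\begin{IEEEproof}
\textbf{(1) DRT Lower-bound}: Consider MMSE with JE, and let $j=\lfloor u\rfloor$. An outage requires $\delta>0$. By optimality, this forces $(j+1)\tilde\gamma_{j+1}/(1+\tilde\gamma_{j+1})<u$. Thus $\tilde\gamma_{j+1}\le C$, and Lemma \ref{lem:test} with (\ref{eq:key1}) gives $d\ge c_j$. For the other schemes, part (1) of the proof of Theorem \ref{th:dmt} applies with $s=0$.

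\textbf{(2) DRT Upper-bound}: Fix $0\le i<N$ and a small $\eta>0$. By Lemma \ref{lem:cut} in the case $\theta\le1/4$, we have $\gamma_{i+1}\le\eta$ with probability at least $c\rho^{-c_i}$. On this event $\delta\ge u-i-N\eta$. For MMSE with JE, Lemma \ref{lem:diag} therefore gives
\begin{equation}\label{eq:ci}
d(R)\le c_i\qquad\text{for every integer }0\le i<u.
\end{equation}
For the other schemes, take $i=N-1$. The MMSE matrix $\Ev$ then has an eigenvalue above $\sqrt\beta$. An SE outage occurs when the first coordinate of the corresponding eigenvector has squared modulus above $\sqrt\beta$, so $\pi(\Hv)\ge c$. The ZF matrix $\Ev$ has an eigenvalue above $2N\beta_0$, and we conclude as in Theorem \ref{th:dmt}.
\end{IEEEproof}

The lower bounds in Theorems \ref{th:dmt} and \ref{th:drt} use only the codebook of Lemma \ref{lem:test}. They are therefore achieved when the destination feeds back a number of bits that does not grow with the SNR.

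There remain the $N-1$ \emph{critical rates}, at which $u$ is an integer. A \emph{chain} is a network whose nodes form a path from $S$ to $D$, with one hop between each pair of consecutive nodes. The channel of \cite{SL} is a chain.

\begin{Theorem}\label{th:crit}
Let $u=j\in\{1,\dots,N-1\}$, and put
\[
d_j^*=\min\Big\{c_{j-1},\ 2c_j+\frac{N-1}2\Big\}.
\]
The MMSE transceiver with joint encoding has $d(R)=d_j^*$ in every chain and in every network with $N\le3$. In all networks, $\min\{d_j^*,2c_j+1\}\le d(R)\le d_j^*$.
\end{Theorem}
\begin{IEEEproof}
\textbf{(1) DRT Lower-bound}: Only channels with $\delta>0$ contribute to (\ref{eq:haar}). For these, optimality gives
\[
0<\delta\le\frac{j}{\tilde\gamma_j}-\frac{\tilde\gamma_{j+1}}{1+\tilde\gamma_{j+1}}.
\]
Fix a small $\epsilon$ with $1/\epsilon\in\mathbb N$. By (\ref{eq:key1}), the event $\tilde\gamma_j\le\rho^\epsilon$ has exponent at least $(1-\epsilon)c_{j-1}$. Divide the remaining channels with $\delta>0$ into classes $\mathcal A_x$, for $x=\epsilon,2\epsilon,\dots,1$, according to $\rho^x<\tilde\gamma_j\le\rho^{x+\epsilon}$. On $\mathcal A_x$, both $\delta$ and $\tilde\gamma_{j+1}$ are at most $C\rho^{-x}$. Hence
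\begin{equation}\label{eq:class}
\lambda_j\le\rho^{-1+x+\epsilon+o(1)},\qquad\lambda_{j+1}\le\rho^{-1-x+o(1)}.
\end{equation}
By (\ref{eq:key2}), or by (\ref{eq:key1}) if $x+\epsilon\ge1$, the event (\ref{eq:class}) has exponent at least $(1-x)c_{j-1}+2xc_j-C\epsilon$.

Let $\eta=\min(\beta,1-\beta)/4$. Where $\varsigma\ge\eta$, Lemma \ref{lem:diag} supplies a further factor $C\rho^{-x(N-1)/2}$. Let $\mathcal A'_x$ be the part of $\mathcal A_x$ where $\varsigma<\eta$. For large $\rho$, all eigenvalues of $\Ev$ lie in $[\eta,1-\eta]$ on this set, so $\gamma_k\asymp1$ for every $k$.

In a chain, $\mathcal A'_x$ is empty for large $\rho$. Indeed, apply Lemma \ref{lem:cut} to the optimal design and to the design of Lemma \ref{lem:test}. This gives $\rho\sigma_{j+1}^2(\Hv_\ell)\ge c$ and $\rho\sigma_j^2(\Hv_\ell)\ge c\rho^x$ for every hop. Let each relay forward its $k$-th incoming singular mode on its $k$-th outgoing mode with power $\rho$, for $k\le j+1$. For this feasible design,
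\[
\sum_k\frac{\gamma_k}{1+\gamma_k}\ge\sum_{k=1}^{j+1}\prod_\ell\frac{\rho\sigma_k^2(\Hv_\ell)}{1+\rho\sigma_k^2(\Hv_\ell)}\ge j-o(1)+c.
\]
This contradicts $\delta>0$.

In a general network, we gain a factor $C\rho^{-x}$ on $\mathcal A'_x$ by scaling. For $t\ge0$, replacing $(\Hv,\Qv)$ by $(e^t\Hv,e^{-t}\Qv)$ amounts to reducing the noise. It preserves feasibility and multiplies $\boldsymbol\Gamma$ by $e^{2t}$. Starting from $\mathcal A'_x$, it makes $\delta$ negative for all $t>C\rho^{-x}$. Thus $\{t:e^t\Hv\in\mathcal A'_x\}$ has diameter at most $C\rho^{-x}$ for every $\Hv$. For $0\le t\le1$, the density of $\Hv$ is at most $C$ times that of $e^t\Hv$. Therefore
\[
P(\mathcal A'_x)\le C\int_0^1P(e^t\Hv\in\mathcal A'_x)\,dt\le C\rho^{-x}P\big(e^t\Hv\in\mathcal A'_x\text{ for some }t\in[0,1]\big).
\]
The last event implies (\ref{eq:class}), because $\lambda_k(e^t\Hv)\asymp\lambda_k(\Hv)$.

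Put $\nu=(N-1)/2$ for a chain, and $\nu=\min\{1,(N-1)/2\}$ otherwise. Letting $\epsilon\to0$ yields
\[
d\ge\min_{0\le x\le1}\big[(1-x)c_{j-1}+x(2c_j+\nu)\big]=\min\{c_{j-1},2c_j+\nu\}.
\]

\textbf{(2) DRT Upper-bound}: By (\ref{eq:ci}), $d\le c_{j-1}$. Next, apply Lemma \ref{lem:cut}(b) with $t=\eta'\rho^{-2}$ for a small constant $\eta'$. With probability at least $c\rho^{-2c_j}$, we have $\gamma_{j+1}\le C\eta'/\rho$ and $\|\Hv\|\le C$. The one-way cut $\{S\}$ then gives $\gamma_1\le C\rho$. Hence
\[
\delta\ge\frac{j}{1+\gamma_1}-N\gamma_{j+1}\ge\frac c\rho .
\]
Lemma \ref{lem:diag} and (\ref{eq:haar}) give $d\le2c_j+(N-1)/2$.
\end{IEEEproof}

\section{Examples and Counterexamples}

\subsection{Layers of Distributed Relays}

Let layer $\ell$ have $N_\ell$ antennas in total, with the source as layer $0$ and the destination as the last layer. Hop $\ell$ joins layer $\ell-1$ to layer $\ell$. However the antennas of each relay layer are divided among nodes,
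\begin{equation}\label{eq:layer}
c_j=\min_\ell\,(N_{\ell-1}-j)^+(N_\ell-j)^+ .
\end{equation}
The cuts between layers are one-way and give ``$\le$''.

For ``$\ge$'', we may assume $N_\ell>j$ for all $\ell$. Let $\Omega$ contain $x_\ell$ antennas of layer $\ell$. Let $t_\ell$ be $(x_\ell-\sum_{i>\ell}\phi_i)/(N_\ell-j)$, clipped to $[0,1]$. The first $t_\ell$ is $1$ and the last is $0$. The $\ell$-th term of (\ref{eq:c}) satisfies
\[
(x_{\ell-1}-\phi_\ell)^+(N_\ell-x_\ell-\phi_\ell)^+\ge(N_{\ell-1}-j)(N_\ell-j)\,t_{\ell-1}(1-t_\ell).
\]
Since $\sum_\ell t_{\ell-1}(1-t_\ell)\ge\sum_\ell(t_{\ell-1}-t_\ell)=1$, we obtain (\ref{eq:layer}). In particular, (\ref{eq:dmt}) is an equality for these networks.

For the $4\times4\times3$ channel plotted in \cite{SL}, $(c_0,\dots,c_3)=(12,6,2,0)$. At the critical rates $2\log_2(4/3)$, $2$ and $4$, the intervals given there are $[6,12]$, $[2,6]$ and $[0,2]$. Theorem \ref{th:crit} gives the exact values $12$, $11/2$ and $3/2$.

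\subsection{One Relay with a Direct Link}

Here the destination listens in both phases, both cuts are one-way, and
\[
c_j=\min\Big\{(N-j)(N_R+N_D-j)^+,\ \min_{0\le i\le j}\big[(N-j+i)(N_D-j+i)^++(N_R-i)^+(N_D-i)^+\big]\Big\}.
\]
If $N\le N_D$, this gives $d(r)=(N_R+N_D-N+1)(1-2r/N)^+$. With two antennas at each node, the JE diversity of the MMSE transceiver is $8$ for $R<1$, $13/2$ at $R=1$, and $3$ for $R>1$.

\subsection{Backward Links Can Make (\ref{eq:dmt}) Strict}

Take $N=1$, $T=3$ and two relays, with one transmit port per hop. In hop 1, $S$ reaches one port of $R_1$ and three ports of $R_2$. In hop 2, $R_1$ reaches three ports each of $R_2$ and $D$. In hop 3, $R_2$ reaches one port of $D$. Then $c_0=2$, attained only by $\{S,R_2\}$, which is not one-way.

Let $g_1$ and $g_2$ be the SNRs of the links $S\to R_1$ and $R_2\to D$. Let $g$ be the least SNR of the other three links after combining. We use the Schalkwijk--Kailath idea \cite{SK}. Relay $R_1$ sends its MMSE estimate $\hat x$ of the unit-power symbol $x$. Relay $R_2$ forms $x-\hat x$, up to noise of power $O(1/g)$, and sends it at full power. The destination adds its MMSE estimate of this signal to its own copy of $\hat x$. The resulting error is at most
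\[
\frac{C}{(1+g_1)(1+g_2)}+\frac Cg .
\]
For $s=3r\in(0,1)$, an outage therefore requires $(1+g_1)(1+g_2)\le C\rho^s$ or $g\le C\rho^s$. Hence $d(r)\ge\min\{2-s,3(1-s)\}>c_0(1-s)$.

\subsection{Missing Links Within a Hop}

The number $c_j$ is the smallest exponent, as $t\to0$, of $P(\sigma^2_{j+1}(\Hv_\Omega)\le t)$ over all cuts. One might expect Theorem \ref{th:drt}, with this as the definition of $c_j$, to hold for any zero pattern in $\Hv$. It does not. Take $N=3$, one scalar relay with gain $q$, and i.i.d.\ Rayleigh entries in the pattern
\[
\Hv_{DS}=\begin{bmatrix}h_1&h_2&0\\a&0&h_3\\0&b&h_4\end{bmatrix},\qquad\Hv_{RS}=\begin{bmatrix}0&0&h_5\end{bmatrix},\qquad\Hv_{DR}=\begin{bmatrix}h_6\\0\\0\end{bmatrix},\qquad \Hv_{RR}=0.
\]

\emph{Both cuts have exponent at least $2$ for $j=2$.} Up to transposition, each cut matrix $\mathbf A$ is $4\times3$, and any $k$ of its columns meet at least $k+1$ rows. Suppose $\sigma_3^2(\mathbf A)\le t$ and $\|\mathbf A\|\le\log(1/t)$. After permuting columns, there is a bounded $\mathbf v=(1,v_2,v_3)$ with $v_2,v_3\in\sqrt t\,\mathbb Z[\mathrm i]$ and $\|\mathbf A\mathbf v\|^2\le t^{1-o(1)}$. Group these vectors by the dyadic sizes $t_k$ of $\max(|v_k|^2,t)$. Each of the $O(\log^2(1/t))$ groups has $O(t_2t_3/t^2)$ members. By Hall's theorem, the four rows can be matched to columns $1,1,2,3$. Each member therefore has probability at most $t^{4-o(1)}/(t_2t_3)$, and the total is at most $t^{2-o(1)}$.

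\emph{The diversity is at most $3/2$.} We have $\det\Fv=qh_5h_6ab-h_1h_3b-h_2h_4a$. The event
\[
1\le|h_i|\le2\ \text{ for all }i,\qquad|a|^2\le\eta\rho^{-1/2},\qquad|h_1h_3b+h_2h_4a|^2\le\eta/\rho
\]
has probability $\asymp\rho^{-3/2}$. On it, $|b|^2\le C\eta\rho^{-1/2}$ and feasibility forces $|q|^2\le3$. Hence $|\det\Fv|^2\le C\eta/\rho$. Since $\Fv$ has the minor $h_1h_4$, we get $\gamma_3\le C\eta$. For small $\eta$, this gives $\max_iE_{ii}\ge1/4$. So the MMSE transceiver with SE has $d(R)\le3/2$ whenever $\beta<1/4$.

\section{Conclusion}

The min-cut sequence (\ref{eq:c}) determines the DRT of linear transceivers in every acyclic network of MIMO hops, apart from the critical rates of joint encoding. For the two-hop channel, the diversity is now known at every rate and for both encodings. Two cases remain open. One is the exact DMT when the gains are uncapped and no minimizing cut is one-way. The other is the critical-rate diversity of networks other than chains when $N\ge4$ and $c_{j-1}>2c_j+1$; there our bounds differ by at most $(N-3)/2$.

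\appendices

\section{Proof of Lemma \ref{lem:test}}\label{app:test}

Let $I_0$ and $J_0$ be sets of $k$ source ports and $k$ destination ports. Since $\det(\Iv-\Hv_{RR}\Qv)=1$, the Schur complement and Cauchy--Binet formulas give
\begin{align*}
\det\Fv[J_0,I_0]&=\det\begin{bmatrix}\Hv_{DS}[J_0,I_0]&-\Hv_{DR}[J_0,\cdot\,]\Qv\\ \Hv_{RS}[\,\cdot,I_0]&\Iv-\Hv_{RR}\Qv\end{bmatrix}\\
&=\sum_{|I_1|=|J_1|}\pm\det\Hv[J_0\cup J_1,I_0\cup I_1]\,\det\Qv[I_1,J_1].
\end{align*}
Here $I_1$ and $J_1$ range over sets of relay ports. The polynomial $\det\Qv[I_1,J_1]$ is nonzero exactly when each relay has equally many ports in $I_1$ and $J_1$. Different pairs $(I_1,J_1)$ contribute different monomials. Thus the $k\times k$ minors of $\Fv$ are multi-affine in the free entries of $\Qv$, and their largest coefficient has modulus $\sqrt{\Delta_k}$. If all minors of size $k-1$ vanish identically, so do those of size $k$. This proves the first claim.

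Let $\mathcal Q$ be a grid with $N+1$ values for each free entry, small enough that all its members have norm at most $1/4$. Then $\|\psi\|=\max_{\mathcal Q}|\psi|$ is a norm on the polynomials of degree at most $N$ in each variable. For each $k$ with $\Delta_k>0$, choose a minor containing the largest coefficient, and let $\psi_k(\Qv)$ be its value at $\Qv/\log\rho$.

A product of nonzero polynomials is nonzero, so compactness gives $\|\prod_k\psi_k\|\ge c\prod_k\|\psi_k\|$. At a grid point maximizing the modulus of the product, we thus have $|\psi_k|\ge c\|\psi_k\|$ for all these $k$. By equivalence of norms, $\prod_{i\le k}\sigma_i^2(\Fv)$ is then within a factor $(\log\rho)^C$ of $\Delta_k$, for every $k$.

The chosen relay matrix $\tilde\Qv$ satisfies $\|\tilde\Qv\|\|\Hv\|\le1/4$ and $\|\tilde\Qv\|=o(1)$. The total relay power is therefore at most $N\rho/9+o(1)$, and $\Iv\preceq\mathbf K\preceq2\Iv$. So $\tilde\Qv$ is feasible and $\tilde\gamma_k\asymp\rho\sigma_k^2(\Fv)$. Taking ratios proves the lemma.

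\section{Proof of Lemma \ref{lem:key}}\label{app:key}

We treat (\ref{eq:key1}) as the case $a=0$, with no condition on $\lambda_j$ and no term $ac_{j-1}$. Put $d_0=ac_{j-1}+(b-a)c_j$.

A \emph{potential} is a vector $p\in\mathbb R^{\mathcal V}$, and each port inherits the value of its node. A selection $L$ is \emph{$K$-dominant at $p$} if
\[
|\det\Hv_L|^2\rho^{\langle p,\partial L\rangle}\ge K^{-1}\max_{L''}|\det\Hv_{L''}|^2\rho^{\langle p,\partial L''\rangle}.
\]
Let $\mathcal T$ be the set of transmit ports, and associate the port set $B=(\mathcal T\setminus I)\cup J$ with $L=(I,J)$. The maximal minor of $\left[\begin{smallmatrix}\Iv\\ \Hv\end{smallmatrix}\right]$ on the rows $B$ is $X_B=\pm\det\Hv_L$. All maximal minors that do not arise in this way vanish. With $p(B)=\sum_{e\in B}p_e$, we have $p(B)=p(\mathcal T)+\langle p,\partial L\rangle$.

\subsection{Probability of Dominance}

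\begin{Lemma}\label{lem:dom}
Consider a single hop, potentials $p,q$, and selections $L,L'$ with port sets $B,B'$. For $K\ge1$, the probability that $L$ is $K$-dominant at $p$ and $L'$ is $K$-dominant at $q$ is at most $CK^C\rho^{-A_1-A_2}$, where
\[
A_1=\sum_{e\in B',\,f\notin B'}(q_f-q_e)^+,\qquad A_2=\sum_{e\in B,\,f\notin B}\big[(p_f-p_e)^+-(q_f-q_e)^+\big].
\]
\end{Lemma}
\begin{IEEEproof}
Let the hop be $n\times m$. Dominance depends only on the column space of $\left[\begin{smallmatrix}\Iv\\ \Hv\end{smallmatrix}\right]$. Let $\mu$ be the unitarily invariant law on $m$-dimensional subspaces of $\mathbb C^{m+n}$. For any fixed $B$, almost every subspace is the graph of a matrix $\Wv$ from the coordinates in $B$ to the others, and $|W_{fe}|=|X_{B-e+f}/X_B|$. Under $\mu$, the matrix $\Wv$ is distributed as $\mathbf G_2\mathbf G_1^{-1}$ with independent standard Gaussian factors. Its density is proportional to $\det(\Iv+\Wv^H\Wv)^{-m-n}$. Taking $B=\mathcal T$ shows that the Rayleigh law is at most $C\mu$, so we may work with $\mu$.

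Dominance of $L$ at $p$ implies
\begin{equation}\label{eq:box}
|W_{fe}|^2\le K\rho^{p_e-p_f}\qquad(e\in B,\ f\notin B).
\end{equation}
Given $\mathbf G_1$, the matrix $\Wv$ is Gaussian with covariance at least $\|\mathbf G_1\|^{-2}\Iv$. Since $\|\mathbf G_1\|$ has finite moments, every subset of the entries of $\Wv$ has a bounded joint density. Let $\mathcal D$ be the event that $L'$ is $9K$-dominant at $q$. Applying (\ref{eq:box}) to $(B',q,9K)$, for the entries with $q_f>q_e$, gives $\mu(\mathcal D)\le CK^C\rho^{-A_1}$.

Return to the coordinates $\Wv$ belonging to $B$, and let $\mathcal E$ be the event of the lemma. Let $\Zv$ have independent entries, uniform in the discs
\[
|Z_{fe}|^2\le\eta K^{-1}\rho^{-(q_f-q_e)^+},
\]
where $\eta$ is a small constant. The map $\Wv\mapsto\Wv+\Zv$ is induced by a shear of $\mathbb C^{m+n}$. After conjugation by $\operatorname{diag}(\rho^{q_e/2})$, this shear is within $C\sqrt{\eta/K}$ of the identity. It therefore changes each weighted minor $X_{B''}\rho^{q(B'')/2}$ by at most $1/(2\sqrt K)$ times the largest of their moduli. Hence $\mathcal E+\Zv\subset\mathcal D$.

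Since $\|\Zv\|\le1$, translation by $\Zv$ changes the density of $\Wv$ by a bounded factor. Thus
\[
\mu(\mathcal E)\le C\,E_{\Zv}[\mu(\mathcal E+\Zv)]\le C\mu(\mathcal D)\sup_{\Wv}P_{\Zv}(\Wv-\Zv\in\mathcal E).
\]
By (\ref{eq:box}), the supremum is at most
\[
\prod_{e\in B,\,f\notin B}\min\big\{1,\ \eta^{-1}K^2\rho^{p_e-p_f+(q_f-q_e)^+}\big\}\le CK^C\rho^{-A_2},
\]
which proves the lemma.
\end{IEEEproof}

For a node set $\Omega$ and a selection $L=(I,J)$, let $\phi_\ell(\Omega,L)$ be the number of ports of hop $\ell$ in $I$ that belong to $\Omega$, minus the same number for $J$. The total flow out of $\Omega$ is
\[
\Phi(\Omega,L)=\sum_\ell\phi_\ell(\Omega,L)=\langle\mathbf 1_{\Omega^c},\partial L\rangle .
\]
In hop $\ell$, exactly $m_\ell-\phi_\ell$ ports of $B$ lie in $\Omega$, and exactly $n_\ell-\phi_\ell$ ports outside $B$ lie outside $\Omega$. In particular, both numbers are nonnegative. Put
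\[
\kappa(\Omega,L)=\sum_\ell(m_\ell-\phi_\ell)(n_\ell-\phi_\ell).
\]

A \emph{certificate} consists of cuts $\Omega_1\subsetneq\dots\subsetneq\Omega_h$, selections $L,L'$, and weights $0\le w_i'\le w_i\le b$ such that
\begin{equation}\label{eq:cert}
\sum_i\big[w'_i\,\kappa(\Omega_i,L')+(w_i-w'_i)\,\kappa(\Omega_i,L)\big]\ge d_0.
\end{equation}
Its potentials are $p=\sum_iw_i\mathbf 1_{\Omega_i^c}$ and $q=\sum_iw'_i\mathbf 1_{\Omega_i^c}$. Its \emph{$\epsilon$-event} is that $L$ is $\rho^\epsilon$-dominant at $p$ and $L'$ is $\rho^\epsilon$-dominant at $q$.

The weighted determinants factor over the hops, so dominance in the network implies dominance in each hop. The cuts are nested, so $(p_f-p_e)^+$ is the sum of those $w_i$ with $e$ in $\Omega_i$ and $f$ outside it; the same holds for $q$. Thus the sum of $A_1+A_2$ over all hops is the left side of (\ref{eq:cert}). By Lemma \ref{lem:dom} and the independence of the hops,
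\begin{equation}\label{eq:prob}
P(\epsilon\text{-event})\le C\rho^{-d_0+C\epsilon}.
\end{equation}

\subsection{Existence of a Certificate}

\begin{Lemma}\label{lem:cert}
Take a sequence of pairs $(\rho,\Hv)$ in the event of Lemma \ref{lem:key}, with $\rho\to\infty$ and $\|\Hv\|\le\log\rho$. There are a subsequence and a certificate such that, for every $\epsilon>0$, the $\epsilon$-event eventually holds along the subsequence.
\end{Lemma}
\begin{IEEEproof}
Pass to a subsequence on which all the limits
\[
\omega(L)=\lim\frac{\log|\det\Hv_L|^2}{\log\rho}\in[-\infty,0],\qquad s_k=-\lim\frac{\log\lambda_k}{\log\rho}
\]
exist. By Lemma \ref{lem:test}, $0\le s_1\le\dots\le s_N\le\infty$. The maximum of $\omega$ over $k$-linkings is $\omega_k=-(s_1+\dots+s_k)$. By assumption $s_{j+1}\ge b$, and $s_j\ge a$ if $a>0$. Put
\[
g(p)=\max_L\{\omega(L)+\langle p,\partial L\rangle\}\ge0,
\]
and call a maximizer \emph{optimal at $p$}. We need a certificate with $L$ optimal at $p$ and $L'$ optimal at $q$.

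\emph{Step 1: The port sets of the selections optimal at $p$ are the bases of a matroid} (cf.\ \cite{DW}). For $e\in B\setminus B'$, the Grassmann--Pl\"ucker identity reads
\[
X_BX_{B'}=\sum_{f\in B'\setminus B}\pm X_{B-e+f}X_{B'+e-f}.
\]
Some term on the right has exponent at least that of the left side, and the exchange preserves $p(B)+p(B')$. So if $B$ and $B'$ are optimal, then $B-e+f$ is optimal for that $f$.

\emph{Step 2: If $L$ is optimal at $p$ and $\Omega=\{v:p_v\le\tau\}$, then $\phi_\ell(\Omega,L)\ge0$ for every $\ell$.} Let $\mathbf M$ be $\Hv_L$ with its $(f,e)$ entry multiplied by $\rho^{(p_f-p_e)/2}$. Cramer's rule and optimality give $\|\mathbf M^{-1}\|\le\rho^{o(1)}$. Suppose $\phi_\ell<0$. Then the selected rows of hop $\ell$ in $\Omega$ outnumber its selected columns in $\Omega$. Some unit combination of these rows vanishes on those columns. The entries of these rows in all other columns are $O(\rho^{-c})$, since they are zero or have $p_f<p_e$. This contradicts the bound on $\mathbf M^{-1}$.

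Consequently, if such an $\Omega$ is a cut and $\Phi(\Omega,L)\le k<N$, then (\ref{eq:c}) gives
\begin{equation}\label{eq:kappa}
\kappa(\Omega,L)\ge c_k.
\end{equation}

\emph{Step 3: The potential $p$.} This step is an instance of Murota's optimality criterion \cite{Mu}; we give a direct proof. The function $g$ is convex, piecewise linear and nonnegative, so it has a minimizer $p$ on $\{p_S=0,\ p_D=b\}$.

We may take $0\le p\le b$. To see this, let $\bar p$ be $p$ clipped to $[0,b]$, and put $p^t=\bar p+t(p-\bar p)$ for $0<t\le1$. The potentials $p^t$ and $p$ have the same sublevel sets $\Omega$. Up to a constant, $p-\bar p$ is a nonnegative combination of the corresponding $\mathbf 1_{\Omega^c}$. By Step 2, every $L$ optimal at $p^t$ has $\langle p-\bar p,\partial L\rangle\ge0$. Hence $g(p)\ge g(p^t)$, and $t\to0$ gives $g(p)\ge g(\bar p)$.

By first-order optimality, some convex combination of the vectors $\partial L$, over $L$ optimal at $p$, vanishes at all relays. It therefore equals $t\chi$ for some $t\in[0,N]$. For every node set $X$,
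\[
t\,\chi(X)\le\max_{L\text{ optimal}}(\partial L)(X)=\operatorname{rank}(\text{ports of }X)-\#\{\text{transmit ports of }X\},
\]
where the rank is taken in the matroid of Step 1. The right side is an integer and $\chi(X)\in\{0,\pm1\}$, so $t$ may be replaced by $\lfloor t\rfloor$.

We use Rado's theorem \cite{Ra} in the following form. Let $P_v$ be disjoint subsets of a matroid, and let integers $z_v\ge0$ satisfy $\sum_{v\in X}z_v\le\operatorname{rank}(\bigcup_{v\in X}P_v)$ for all $X$. Then some independent set has exactly $z_v$ elements in each $P_v$. Take $P_v$ to be the ports of $v$, and $z_v$ to be its number of transmit ports plus $\lfloor t\rfloor\chi_v$. The resulting set has $|\mathcal T|$ elements, so it is a basis. Thus some linking is optimal at $p$, and
\[
g(p)=\max_k\,(\omega_k+kb).
\]

Let $k$ be the smallest maximizing index. Since $s_{j+1}\ge b$, we have $k\le j$. Let $L$ be a $k$-linking with $\omega(L)=\omega_k$. It is optimal at $p$, and $\Phi(\Omega,L)=k$ for every cut. Write $p=\sum_iw_i\mathbf 1_{\Omega_i^c}$, where the $\Omega_i$ are its proper sublevel sets, $w_i>0$ and $\sum_iw_i=b$. By (\ref{eq:kappa}), $\kappa(\Omega_i,L)\ge c_k$.

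If $a=0$ or $k<j$, then $bc_k\ge d_0$. In this case take $w'=0$ and let $L'$ be the empty selection, which is optimal at $q=0$. This gives a certificate.

\emph{Step 4: The potential $q$, when $a>0$ and $k=j$.} Consider the weights $0\le w'_i\le w_i$ for which $L$ is optimal at $q=\sum_iw'_i\mathbf 1_{\Omega_i^c}$. They form a nonempty compact set. Choose them to minimize $a'=\sum_iw'_i$. Comparing $L$ with the best $(j-1)$-linking gives $a'\ge s_j\ge a$.

If $w'_i>0$, any small decrease of $w'_i$ destroys the optimality of $L$. So some selection optimal at $q$ has flow at most $j-1$ out of $\Omega_i$. In the matroid at $q$, a basis minimizes the flow out of $\Omega_i$ exactly when it contains as many ports of $\Omega_i$ as possible. Extending a maximal independent set along $\Omega_1\subset\Omega_2\subset\cdots$ gives one basis that does this for every $i$. Let $L'$ be its selection.

Whenever $w'_i>0$, the cut $\Omega_i$ is a sublevel set of $q$ and $\Phi(\Omega_i,L')\le j-1$. Then (\ref{eq:kappa}) gives $\kappa(\Omega_i,L')\ge c_{j-1}$. The left side of (\ref{eq:cert}) is thus at least $a'c_{j-1}+(b-a')c_j\ge d_0$.
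\end{IEEEproof}

To finish the proof of Lemma \ref{lem:key}, fix $\epsilon>0$. The weights are bounded, and there are finitely many choices of cuts and selections. So there is a finite family of certificates such that the $\epsilon/2$-event of any certificate is contained in the $\epsilon$-event of a member of the family. For large $\rho$, these finitely many $\epsilon$-events cover the part of the event of Lemma \ref{lem:key} with $\|\Hv\|\le\log\rho$. Otherwise, a sequence of uncovered channels would contradict Lemma \ref{lem:cert}. Now apply (\ref{eq:prob}) and let $\epsilon\to0$.

\section{Proof of Lemma \ref{lem:diag}}\label{app:diag}

Put $\bar e=\Tr\Ev/N=\beta+\delta/N$ and $\xi_i=(\Uv^H\Ev\Uv)_{ii}-\bar e$. An outage means $\sum_i\log(\bar e+\xi_i)>N\log\beta$, which is impossible for $\delta\le0$ by concavity.

Let $\delta>0$. Then $\delta\le N\log(\bar e/\beta)\le\delta/\beta$ and $\sum_i\xi_i=0$. The second derivative of $\log$ is at most $-1$ on $(0,1]$ and at least $-4/\beta^2$ on $[\beta/2,1]$. Taylor's formula gives
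\[
\{\|\boldsymbol\xi\|^2\le\beta^2\delta/(4N)\}\subset\{\text{outage}\}\subset\{\|\boldsymbol\xi\|^2\le2\delta/\beta\}.
\]
If $\varsigma=0$, then $\pi(\Hv)=1$. Otherwise $N\ge2$ and $\varsigma^2\le N$, and it suffices to show that
\begin{equation}\label{eq:ball}
P(\|\boldsymbol\xi\|\le t)\asymp\min(1,t/\varsigma)^{N-1}.
\end{equation}

By approximation, we may assume that $\Ev$ has distinct eigenvalues. The eigenvalues of the leading principal submatrices of $\Uv^H\Ev\Uv$ are then jointly uniform on the polytope defined by the interlacing inequalities \cite{Ba}. Each diagonal entry is a difference of two traces. So $\boldsymbol\xi$ is an affine image of this uniform law, and it is log-concave.

The law of $\boldsymbol\xi$ is also invariant under permutations. It is therefore centered, and its covariance is a multiple of the identity on the hyperplane $\sum_i\xi_i=0$. The moments $E|U_{11}|^4=2E|U_{11}U_{21}|^2=2/(N(N+1))$ give $E\|\boldsymbol\xi\|^2=\varsigma^2/(N+1)$.

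Finally, a centered log-concave density with identity covariance is bounded above everywhere, and bounded below on the ball of radius $1/9$, by positive constants that depend only on the dimension \cite[Theorem 5.14]{LV}. This proves (\ref{eq:ball}).

\begin{thebibliography}{99}
\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{HN} A. Hedayat and A. Nosratinia, ``Outage and diversity of linear receivers in flat-fading MIMO channels,'' \emph{IEEE Trans. Signal Process.}, vol. 55, 2007.
\bibitem{KCM} K. R. Kumar, G. Caire, and A. L. Moustakas, ``Asymptotic performance of linear receivers in MIMO fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{MN} A. H. Mehana and A. Nosratinia, ``Diversity of MMSE MIMO receivers,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
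\bibitem{DL} F. Dupuy and P. Loubaton, ``Diversity of the MMSE receiver in flat fading and frequency selective MIMO channels at fixed rate,'' arXiv:1111.3805.
\bibitem{SL} C. Song and C. Ling, ``Diversity of linear transceivers in MIMO AF half-duplex relaying channels,'' arXiv:1403.2081, the version referred to here. A revised version is in \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{GL} W. Guan and H. Luo, ``Joint MMSE transceiver design in non-regenerative MIMO relay systems,'' \emph{IEEE Commun. Lett.}, vol. 12, 2008.
\bibitem{SLL} C. Song, K.-J. Lee, and I. Lee, ``MMSE-based MIMO cooperative relaying systems: Closed-form designs and outage behavior,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 30, 2012.
\bibitem{YB} S. Yang and J.-C. Belfiore, ``Diversity of MIMO multihop relay channels,'' arXiv:0708.0386.
\bibitem{SBK} K. Sreeram, S. Birenjith, and P. V. Kumar, ``DMT of multi-hop cooperative networks---Part I: Basic results,'' arXiv:0808.0234.
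\bibitem{OBK} S. Oveis Gharan, A. Bayesteh, and A. K. Khandani, ``On the diversity-multiplexing tradeoff in multiple-relay network,'' arXiv:0803.3117.
\bibitem{VH} R. Vaze and R. W. Heath Jr., ``To code or not to code in multi-hop relay channels,'' arXiv:0805.3164.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' arXiv:0906.5394.
\bibitem{TS} S. M. S. Tabatabaei Yazdi and S. A. Savari, ``A combinatorial study of linear deterministic relay networks,'' arXiv:0904.2401.
\bibitem{GIZ} M. X. Goemans, S. Iwata, and R. Zenklusen, ``An algorithmic framework for wireless information flow,'' in \emph{Proc. Allerton Conf.}, 2009.
\bibitem{DW} A. W. M. Dress and W. Wenzel, ``Valuated matroids,'' \emph{Adv. Math.}, vol. 93, 1992.
\bibitem{Mu} K. Murota, ``Valuated matroid intersection I: Optimality criteria,'' \emph{SIAM J. Discrete Math.}, vol. 9, 1996.
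\bibitem{SK} J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback---I,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, 1966.
\bibitem{Ra} R. Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol. 13, 1942.
\bibitem{Ba} Yu. Baryshnikov, ``GUEs and queues,'' \emph{Probab. Theory Related Fields}, vol. 119, 2001.
\bibitem{LV} L. Lov\'asz and S. Vempala, ``The geometry of logconcave functions and sampling algorithms,'' \emph{Random Structures Algorithms}, vol. 30, 2007.
\end{thebibliography}
\end{document}
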